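# Detecting Pareto-Improving Tax Reforms under Heterogeneous Elasticities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for the Pareto efficiency of an income tax usually differentiate revenue along a fixed direction of reform. They leave open whether a small reform of some other shape can raise revenue without harming anyone. We answer this question on income ranges where the status quo is smooth, allowing for multidimensional heterogeneity, income effects, and reforms with kinks and notches. We first characterize how a tax cut can be spread over taxpayers who differ in their responsiveness. We then derive an exact formula for the lowest fiscal cost at which small reforms without losers deliver a dollar of welfare. A positive value rules out small Pareto improvements, and a negative value yields one. The test is strictly stronger than the first-order test, and no fixed number of brackets detects all its violations. It can put the highest efficient top rate well below the Diamond–Saez bound.

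## 1. Introduction

Pareto efficiency is the least controversial requirement one can place on an income tax. If some reform raises revenue and harms nobody, the existing schedule can be rejected without any choice of welfare weights. Tests for such reforms have therefore become a standard tool in public finance.

The existing tests concern *directions* of reform: they fix the shape of a tax change and let its amplitude vanish. But a schedule without improving directions may still admit arbitrarily small improvements, because the shape of a reform can vary with its size. A narrow tax cut leads responsive taxpayers to jump toward it, while unresponsive taxpayers mostly stay where they are. It thus screens people with the same income by their elasticity. To our knowledge, no condition is available that decides whether *any* small reform is Pareto improving when elasticities differ within an income level.

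We provide such a condition in three steps.

First, we determine which patterns of screening are feasible. Let $R(t)$ be the total tax cut collected by taxpayers with responsiveness $t$. We show that $R$ is concave and never exceeds $3/2$ times its running average. Up to closure, these are the only restrictions (Theorem 1).

Second, we show that every small tax cut acts like a collection of such patterns, one at each income level. This gives an index $\lambda(x)$, the lowest net fiscal cost of a dollar of welfare delivered near income $x$. Small Pareto improvements exist if the index is negative somewhere, and do not exist if it is positive everywhere (Theorem 2).

Third, we show that simple reforms do not suffice. For every $k$ there is an economy that admits arbitrarily small Pareto improvements, but none with at most $k$ brackets (Theorem 3).

**Related literature.** Werning (2007) derives an efficiency test in the Mirrlees model, and Lorenz and Sachs (2016) and Hendren (2020) develop related sufficient-statistics conditions. Bierbrauer, Boyer, and Hansen (2023) characterize the existence of Pareto-improving directions. They prove that if no direction with one or two brackets is improving, then no continuous direction is. Theorem 3 shows that this conclusion does not carry over from directions to small reforms. Jacquet and Lehmann (2021) and Bergstrom and Dodds (2021) study optimal taxes with multidimensional heterogeneity, the latter allowing for jumps. Blinder and Rosen (1985) observed that notches can outperform linear incentives.

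The closest work is Sturm Becko and Sztutman (n.d.), to whom we owe the insight that narrow reforms sort taxpayers by elasticity. They compute second-order revenue effects of smooth perturbations, and use them to test whether a schedule is utilitarian for utilities of bounded curvature. We study Pareto efficiency itself. The reforms that decide this question make taxpayers jump, so a second derivative does not determine their effects.

Our proofs use the formula of Hopf (1950) for Burgers' equation, and equation (A.1) is a form of the classical law of energy dissipation at shocks. The reduction to a problem with frozen coefficients parallels the theory of strong local minima (Grabovsky and Mengesha, 2009). Lemma 1 merges two schedules by their pointwise minimum, as Bhattacharya (2015) and Capéau, De Sadeleer, and Maes (2023) do with prices in discrete choice.

**Outline of the paper.** Section 2 introduces take-up profiles in a quadratic setting. Section 3 presents the general model, and Section 4 states the results. Section 5 turns to implementation, and Section 6 concludes. Longer proofs are in the Appendix.

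## 2. Tax cuts in a quadratic setting

Suppose that status quo earnings $x$ are spread uniformly over the real line. A taxpayer with *responsiveness* $t>0$ loses $(z-x)^2/(2t)$ by earning $z$ instead of $x$. A *tax cut* is a bounded, upper semicontinuous function $\delta\ge0$ with compact support. The taxpayer's gain is

$$u_t(x)=\max_z\Big\{\delta(z)-\frac{(z-x)^2}{2t}\Big\}.\tag{1}$$

Her best choice $z_t(x)$ is unique for almost every $x$. The *welfare profile* and the *take-up profile* of the cut are

$$M_\delta(t)=\int u_t(x)\,dx,\qquad R_\delta(t)=\int\delta(z_t(x))\,dx.$$

Their difference is the cost that taxpayers incur in adjusting their earnings.

Two examples show what is at stake. A wide, flat cut has $R_\delta\approx M_\delta$, and both are nearly constant in $t$. A cut of size $d$ at a single point attracts everyone within distance $\sqrt{2td}$. It has $R_\delta(t)=2d\sqrt{2td}$ and $M_\delta=\frac23R_\delta$. The second cut wastes a third of its cost, but it directs money toward responsive taxpayers. This pays if cutting their taxes is sufficiently cheap for the government.

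Directional derivatives miss this trade-off. Indeed $R_{a\delta}(t)=aR_\delta(at)$, so every continuous cut has an asymptotically flat profile as its amplitude $a$ vanishes.

## 3. Conceptual framework

### 3.1 Earnings choice

**Preferences.** Earnings lie in a compact interval $Z$ and are taxed according to a schedule $T$. A taxpayer is a pair $(x,\theta)$. Here $x\in Z$ is her status quo earnings, and $\theta$ belongs to an arbitrary probability space $(\Theta,\mu)$. Let $W(d,z;x,\theta)$ be her utility from earning $z$ and paying $T(z)-d$, for $|d|\le1$. We measure utility by the tax cut at $x$ that she finds equally good, so that $W(d,x;x,\theta)=d$. All functions are measurable in $\theta$.

**Assumption 1.** *The derivatives of $W$ in $(d,z,x)$ up to order four are bounded uniformly in $\theta$. For some $c>0$, we have $W_d\ge c$ and $W(0,z;x,\theta)\le-c(z-x)^2$.*

Thus each taxpayer has a unique, nondegenerate optimum under the status quo. We do not impose quasilinearity or single crossing across values of $\theta$.

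**Population.** Taxpayers are distributed according to $h(x,\theta)\,dx\,\mu(d\theta)$.

**Assumption 2.** *We have $h\ge c$. The functions $T$ and $h(\cdot,\theta)$ and their derivatives up to order four are bounded uniformly in $\theta$.*

**Sufficient statistics.** Evaluating derivatives at $(d,z)=(0,x)$, define

$$t(x,\theta)=-1/W_{zz},\qquad \eta(x,\theta)=tW_{dz},\qquad \gamma(x,\theta)=W_{zzz}.$$

The responsiveness $t$ is the compensated response of earnings to a lower marginal tax rate. It lies in a compact interval $[\underline t,\bar t]\subset(0,\infty)$. The statistic $\eta$ is the income effect, and $\gamma$ governs how the response varies with the size of the incentive. Writing $t_x=\partial_xt(x,\theta)$, set

$$A=h(1-T'\eta)+\partial_x(T'th),\qquad B=h\big[1-T'\eta-tT''-T'(t^2\gamma-t_x)\big].\tag{2}$$

These will be the fiscal costs of a unit of welfare and of a unit of adjustment cost, respectively. The first-order test of the literature is $\int A\,d\mu\ge0$.

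### 3.2 Reforms

Fix a nondegenerate compact interval $K$ in the interior of $Z$. A *reform* replaces $T$ by $T-\delta$, where $\delta:\mathbb R\to[-1,1]$ is upper semicontinuous and vanishes outside $K$. Its *size* is $\|\delta\|=\sup|\delta|$. A taxpayer gains

$$v(x,\theta)=\max_{z\in Z}W(\delta(z),z;x,\theta).$$

Let $z=z(x,\theta)$ be her choice, with ties broken in any measurable way. The aggregate gain and the net fiscal cost are

$$G(\delta)=\iint v\,h\,dx\,d\mu,\qquad N(\delta)=\iint\big[\delta(z)-T(z)+T(x)\big]h\,dx\,d\mu.$$

A reform has *no losers* if $v\ge0$ almost everywhere. It is *Pareto improving* if, in addition, $N\le0$ and $(G,N)\ne(0,0)$. The schedule is *locally efficient on $K$* if no reform of sufficiently small size is Pareto improving.

**Lemma 1.** *A reform without losers has the same $G$ and $N$ as the tax cut $\delta^+=\max(\delta,0)$ under some tie-breaking rule.*

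*Proof.* Under $\delta^+$, a taxpayer chooses from the union of the old and new menus, so she gains $\max(v,0)$. Suppose that $v\ge0$ and that she chooses $z$ under $\delta$. Then $W(\delta(z),z)\ge0\ge W(0,z)$, so $\delta(z)\ge0$. Hence $z$ remains optimal under $\delta^+$, with the same tax payment. ∎

## 4. Take-up profiles, efficiency, and brackets

### 4.1 Feasible take-up profiles

Let $\mathcal R$ be the set of concave functions $R:(0,\infty)\to[0,\infty)$ such that

$$R(t)\le\tfrac32M(t)\quad\text{for all }t,\qquad\text{where }M(t)=\frac1t\int_0^tR(s)\,ds.\tag{3}$$

Every such function is nondecreasing. Limits of profiles are taken uniformly on compact subsets of $(0,\infty)$, and $\mathcal R$ is a closed convex cone.

Given a finite set $S=\{s_1<\dots<s_n\}\subset(0,\infty)$, put $s_0=0$. The *ladder* $R_S$ is the continuous function with $R_S(0)=1$ that is proportional to

$$s_{i-1}+s_i+2t\quad\text{on each }[s_{i-1},s_i]$$

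and constant beyond $s_n$. In particular, $R_\emptyset\equiv1$.

**Theorem 1.**

*(i) For every tax cut, $R_\delta\in\mathcal R$, and $M_\delta$ is the running average of $R_\delta$.*

*(ii) Every element of $\mathcal R$ is a limit of nonnegative linear combinations of ladders.*

*(iii) Every ladder is a limit of positive multiples of take-up profiles of Lipschitz tax cuts.*

Multiples of a profile are obtained by rescaling the cut, and sums by placing cuts far apart. Hence $\mathcal R$ is exactly the closure of the set of take-up profiles.

The cuts in (iii) are built from parabolic arcs nested on $n$ levels. As $t$ passes each $s_i$, taxpayers abandon one level and move to the peaks of the next.

The theorem also explains why second derivatives do not decide Pareto efficiency. The second-order effect of a smooth perturbation corresponds to the profile $R(t)=t$. This profile has $R=2M$, so no tax cut generates it.

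### 4.2 The efficiency test

For $R\in\mathcal R$ with running average $M$, and with $t=t(x,\theta)$, define

$$L_x(R)=\int\big[A\,M(t)+B\,\big(R(t)-M(t)\big)\big]d\mu,\qquad H_x(R)=\int h\,M(t)\,d\mu,$$

$$\lambda(x)=\inf_{R\in\mathcal R\setminus\{0\}}\frac{L_x(R)}{H_x(R)}=\inf_S\frac{L_x(R_S)}{H_x(R_S)}.\tag{4}$$

The two infima agree by Theorem 1. The function $\lambda$ is Lipschitz (Appendix A.3), and we write $\lambda_K=\min_K\lambda$.

**Theorem 2.** *Under Assumptions 1 and 2, the following hold.*

*(i) There are $\epsilon_0,C>0$ such that every reform without losers and of size at most $\epsilon\le\epsilon_0$ satisfies*

$$N(\delta)\ge\big(\lambda_K-C\epsilon^{1/4}\big)G(\delta).$$

*(ii) For every $x$ in the interior of $K$ and every $\kappa>0$, there is a tax cut with $G(\delta)>0$ and $N(\delta)\le(\lambda(x)+\kappa)G(\delta)$. It is supported within distance $\kappa$ of $x$, and its size and Lipschitz constant are at most $\kappa$.*

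*Consequently, $T$ is locally efficient on $K$ if $\lambda_K>0$, and it is not if $\lambda_K<0$.*

Thus $\lambda_K$ is exactly the limiting lowest cost per dollar of welfare among small reforms without losers. As with any local test, the borderline value zero does not determine efficiency.

Part (i) allows arbitrary notches, whereas part (ii) changes marginal tax rates by arbitrarily little. The threshold is therefore the same whether "small" refers to tax liabilities alone or also to marginal rates.

The empty ladder in (4) gives the first-order test. If responsiveness does not vary within an income level, only one further inequality is needed, because $R(t)/M(t)$ ranges over $[1,3/2]$.

**Corollary 1.** *If $t(x,\theta)$ does not depend on $\theta$, then*

$$\lambda(x)=\min\Big\{\int A\,d\mu,\ \int\big(A+\tfrac12B\big)d\mu\Big\}\Big/\int h\,d\mu.$$

**Example: top tax rates.** Let $Z\subset(0,\infty)$ and suppose that the marginal rate on $Z$ is a constant $\tau\in(0,1)$. Utility is quasilinear and isoelastic. The elasticity $e$ has the same distribution at every income, with compact support in $(0,\infty)$ and maximum $e_{\max}$. Earnings have a Pareto density with index $\alpha>0$.

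**Corollary 2.** *The schedule is locally efficient on $K$ if $\tau<\tau^*$, and it is not if $\tau>\tau^*$, where*

$$\tau^*=\inf_S\frac{\mathbb E[R_S(e)]}{\mathbb E[(1+\alpha e)M_S(e)]}\in\Big[\frac1{1+\alpha e_{\max}},\ \frac1{1+\alpha\,\mathbb E[e]}\Big].$$

*With two elasticities $e_1<e_2$ and fixed positive population shares, $\tau^*\to1/(1+\alpha e_2)$ as $e_1\to0$.*

The upper endpoint is the familiar bound of Saez (2001) and Diamond and Saez (2011). The last statement shows that an elastic minority can determine the true bound on its own.

For a numerical illustration, let $\alpha=1.5$. Let 90% of taxpayers have $e=0.05$ and let the rest have $e=2.05$. The mean elasticity is $0.25$, so the familiar bound is 72.7%. The ladder $S=\{1/2\}$ already gives $\tau^*<63.1\%$.

### 4.3 The number of brackets

A reform has *at most $k$ brackets* if $K$ splits into $k$ intervals on whose interiors $\delta$ is affine. Notches are allowed, and at each threshold $\delta$ equals the larger one-sided limit.

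**Theorem 3.** *For every $k$, there is an economy satisfying Assumptions 1 and 2, with a linear tax and two groups with convex quasilinear preferences, in which:*

*(i) the first-order test holds strictly at every income;*

*(ii) no sufficiently small reform with at most $k$ brackets is Pareto improving;*

*(iii) there are Pareto-improving reforms of arbitrarily small size.*

## 5. Discussion on implementation

The test can be carried out in three steps.

**Step 1: Compute the statistics.** At each income, obtain $t$, $h$, $A$ and $B$ for each group. Mean elasticities are no longer sufficient.

**Step 2: Solve a linear program.** Choose a grid $0<g_1<\dots<g_n=\bar t$ and write

$$R(t)=r_0+\sum_i\nu_i\min(t,g_i).\tag{5}$$

Minimize $L_x(R)$ subject to $H_x(R)=1$, $\nu_i\ge0$, and inequality (3) at the grid points. The proof of Theorem 1(ii) shows that the value is at least $\lambda(x)$ and converges to it as the mesh vanishes. It also shows that a multiple of a ladder attains the minimum.

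**Step 3: Build the reform.** If the value is negative, the construction in Appendix A.2 turns this ladder into a Pareto improvement.

## 6. Concluding remarks

We characterized the ways in which a tax cut can screen taxpayers by responsiveness, and obtained from this an exact local test of Pareto efficiency. The test contains the first-order condition as one member of an explicit family of inequalities.

The results concern small reforms on interior income ranges with a smooth status quo. They do not cover large reforms, participation responses, or bunching at existing kinks. The improving reforms also have a fine structure, so optimization frictions could blunt them. Extending Theorem 1 to taxpayers with frictions, or to several sources of income, would be natural next steps.

## References

Bergstrom, K. and W. Dodds (2021). Optimal taxation with multiple dimensions of heterogeneity. *Journal of Public Economics* 200.

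Bhattacharya, D. (2015). Nonparametric welfare analysis for discrete choice. *Econometrica* 83, 617–649.

Bierbrauer, F. J., P. C. Boyer, and E. Hansen (2023). Pareto-improving tax reforms and the Earned Income Tax Credit. *Econometrica* 91, 1077–1103.

Blinder, A. S. and H. S. Rosen (1985). Notches. *American Economic Review* 75, 736–747.

Capéau, B., L. De Sadeleer, and S. Maes (2023). Identifying the distribution of welfare from discrete choice. arXiv preprint.

Diamond, P. and E. Saez (2011). The case for a progressive tax: From basic research to policy recommendations. *Journal of Economic Perspectives* 25(4), 165–190.

Grabovsky, Y. and T. Mengesha (2009). Sufficient conditions for strong local minima: The case of $C^1$ extremals. *Transactions of the American Mathematical Society* 361, 1495–1541.

Hendren, N. (2020). Measuring economic efficiency using inverse-optimum weights. *Journal of Public Economics* 187.

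Hopf, E. (1950). The partial differential equation $u_t+uu_x=\mu u_{xx}$. *Communications on Pure and Applied Mathematics* 3, 201–230.

Jacquet, L. and E. Lehmann (2021). Optimal income taxation with composition effects. *Journal of the European Economic Association* 19, 1299–1341.

Lorenz, N. and D. Sachs (2016). Identifying Laffer bounds: A sufficient-statistics approach with an application to Germany. *Scandinavian Journal of Economics* 118, 646–665.

Saez, E. (2001). Using elasticities to derive optimal income tax rates. *Review of Economic Studies* 68, 205–229.

Sturm Becko, J. and A. Sztutman (n.d.). Efficiency criteria, income taxation, and heterogeneous elasticities. Earlier circulated as "Income taxation with elasticity heterogeneity."

Werning, I. (2007). Pareto efficient income taxation. Working paper, MIT.

## Appendix: Proofs

We use two standard facts. Best choices in (1) are nondecreasing in $x$. If differentiable convex functions on an open interval converge pointwise to a differentiable function, their derivatives converge locally uniformly.

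### A.1 The quadratic setting

**Lemma 2.** *Let $\delta$ be a tax cut.*

*(i) $M_\delta$ is continuously differentiable, with $M_\delta'=\frac12\int(u_t')^2$. Moreover, $R_\delta=(tM_\delta)'\le\frac32M_\delta$.*

*(ii) $R_\delta$ is concave.*

*(iii) If some taxpayer with responsiveness $t_0$ has two best choices at distance $\ell$, then $M_\delta(t)+\ell^3/(24t)$ is concave on $[t_0,\infty)$.*

*Proof.* (i) The function $u_t$ is nonnegative and Lipschitz, has compact support, and satisfies $u_t''\ge-1/t$ as a measure. Wherever it is differentiable, the unique best choice is $z=x+tu_t'(x)$. At such points the envelope theorem gives $\partial_tu_t=(u_t')^2/2$. Dominated convergence yields the formula for $M_\delta'$.

Since $\delta(z)=u_t+t(u_t')^2/2$, we obtain $R_\delta=(tM_\delta)'$. The function $tM_\delta$ is convex, because $tu_t(x)$ is a maximum of affine functions of $t$. Its derivative is therefore continuous. Finally,

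$$2M_\delta'=-\int u_t\,du_t'\le M_\delta/t.$$

(ii) Restrict $t$ to a bounded interval. Choose $b$ so large that $\operatorname{supp}\delta\subset(-b,b)$ and taxpayers at $\pm b$ strictly prefer to stay put. Take a fine grid on $[-b,b]$. Let $Y$ be a finite set containing $\pm b$ and a maximizer of $\delta$ on each closed grid cell. Let $M_Y$ be the integral over $[-b,b]$ of the value of (1) with choices restricted to $Y$. As in (i), $tM_Y$ is convex and continuously differentiable. Also, $M_Y\to M_\delta$ as the mesh vanishes.

Call $y\in Y$ *active* at $t$ if it is the unique best choice of some $x\in[-b,b]$. In that case, for $t'<t$, it is the unique best choice of $y+(t'/t)(x-y)$. So the active set shrinks as $t$ increases, and it changes finitely often.

Consider an interval of $t$ on which the active points are $-b=y_0<y_1<\dots<y_J=b$. Put $\ell_i=y_{i+1}-y_i$ and $p_i=(\delta(y_{i+1})-\delta(y_i))/\ell_i$. The taxpayer indifferent between $y_i$ and $y_{i+1}$ is $x_i=(y_i+y_{i+1})/2-tp_i$. Therefore

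$$M_Y'=\frac1{6t^2}\sum_i\big[(x_i-y_i)^3+(y_{i+1}-x_i)^3\big]=\frac1{24t^2}\sum_i\ell_i^3+\frac12\sum_i\ell_ip_i^2.$$

It follows that

$$M_Y''=-\frac1{12t^3}\sum_i\ell_i^3,\qquad (tM_Y)''=\sum_i\ell_ip_i^2.\tag{A.1}$$

By convexity of the square, the last sum weakly decreases when an active point is removed. Hence $(tM_Y)'$ is concave, and so is its limit $R_\delta$.

(iii) Include both choices in $Y$. By monotonicity of choices, no point strictly between them is active at $t_0$, and hence none is active at any $t\ge t_0$. Thus some $\ell_i\ge\ell$. By (A.1), $M_Y+\ell^3/(24t)$ is concave for $t\ge t_0$. Pass to the limit. ∎

### A.2 Proof of Theorem 1

**Part (i).** This follows from Lemma 2, since $tM_\delta(t)\to0$ as $t\to0$.

For the other parts, put $P(t)=3\int_0^tR-2tR(t)$, so that (3) reads $P\ge0$. Where $R$ is affine with slope $\beta$, we have $P'=R-2t\beta$ and $P''=-\beta$. If $R$ is affine on $[s,r]$ and $P(s)=P(r)=0$, then $P=\frac\beta2(t-s)(r-t)$. Comparing derivatives gives

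$$R(t)=\tfrac\beta2(s+r+2t)\quad\text{on }[s,r].\tag{A.2}$$

**Part (ii).** Take $R\in\mathcal R$ and $b,\kappa>0$. Replacing $R(t)$ by $R(\min(t,b))+\kappa$ preserves concavity and gives $P(t)\ge\kappa t$. Now interpolate linearly on a grid $0<g_1<\dots<g_n=b$ fine enough that the uniform error is below $\kappa/5$. This changes $P(t)$ by at most $\kappa t$, so the result lies in $\mathcal R$. It therefore suffices to treat elements of $\mathcal R$ of the form (5).

Suppose that all $\nu_i\ge0$. Then $P$ is concave between grid points and $P(0)=0$. So the inequalities $P(g_i)\ge0$ imply $P\ge0$ on $[0,b]$. This gives $r_0=P'(0)\ge0$, and then $P'=R\ge0$ beyond $b$. Hence the elements in question form the pointed polyhedral cone

$$\{(r_0,\nu)\in\mathbb R^{n+1}:\ \nu_i\ge0,\ P(g_i)\ge0,\ i=1,\dots,n\}.$$

A nonzero element has $r_0>0$. Otherwise $P=-\frac12t^2\sum_i\nu_i$ near zero, which forces $\nu=0$.

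For a nonzero element, the constraints $\nu_i\ge0$ and $P(g_i)\ge0$ cannot both bind. If they did, $P$ would be concave and nonnegative near its zero $g_i$, so it would vanish there identically. Then $\beta=0$ and $R=P'=0$, contrary to $r_0>0$.

On an extreme ray at least $n$ constraints bind, so exactly one binds for each $i$. Thus $P$ vanishes at every kink of $R$, and (A.2) shows that $R$ is a multiple of a ladder. A pointed polyhedral cone is generated by its extreme rays, which proves (ii).

**Part (iii).** We first restrict both $x$ and $z$ in (1) to $[0,1]$, and denote the resulting profiles by $\bar M$ and $\bar R$. As in Lemma 2, $\bar R=(t\bar M)'$ is continuous. By induction on $n$, we construct a Lipschitz function $\delta_n$ whose profile is a positive multiple of $R_{\{s_1,\dots,s_n\}}$ and which satisfies

$$0\le\delta_n(z)\le\frac{z^2}{2s_n},\qquad \delta_n(1)=\frac1{2s_n}.\tag{A.3}$$

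For $t\ge s_n$, condition (A.3) implies that every $x>0$ chooses $z=1$, because $z^2/(2s_n)-(z-x)^2/(2t)$ is increasing in $z$. So $\bar R=1/(2s_n)$ for these $t$. Moreover $\bar M(s_n)=1/(3s_n)$, and hence $P(s_n)=0$.

For $n=1$, take $\delta_1(z)=z^2/(2s_1)$. If $t<s_1$, the best choice is $\min\{1,x/(1-t/s_1)\}$. This gives $\bar R=(s_1+2t)/(6s_1^2)$, as required.

For the induction step, put $s=s_n$, $r=s_{n+1}$ and $\sigma=\sqrt{s/r}$. Define *peaks* and *feet* by

$$a_j=\Big(\frac{1-\sigma}{1+\sigma}\Big)^j,\qquad f_j=(1-\sigma)a_j=(1+\sigma)a_{j+1},\qquad j\ge0.$$

They alternate and divide $(0,1]$ into cells. On a cell with foot $f$ and peak $a$, we have $|a-f|=\sigma a$. On that cell, set

$$\delta_{n+1}\big(f+\xi(a-f)\big)=(a-f)^2\,\delta_n(\xi),\qquad 0\le\xi\le1,$$

and let $\delta_{n+1}(0)=0$. This function is Lipschitz, vanishes at the feet, and equals $a_j^2/(2r)$ at $a_j$. By (A.3),

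$$\delta_{n+1}(z)\le\frac{(z-f_j)^2}{2s}\quad\text{on }[a_{j+1},a_j],\ \text{with equality at both ends}.\tag{A.4}$$

Since $|z-f_j|\le\sigma z$ on this interval, (A.3) holds for $n+1$.

For $t\ge s$, (A.4) bounds the objective in (1) on $[a_{j+1},a_j]$ by a convex function of $z$, with equality at the ends. So the maximum is attained at a peak or at zero.

*Case $t<s$.* At responsiveness $s$, the peak $a_j$ yields $[\sigma^2a_j^2-(x-a_j)^2]/(2s)$. This is positive only for $|x-a_j|<\sigma a_j$, and these intervals are disjoint and contain no foot. Taxpayers located at peaks and feet are therefore willing to stay put at $s$, and strictly prefer to do so at $t<s$. By monotonicity, everyone chooses within her own cell. Rescaling each cell shows that $\bar R$ equals the profile of $\delta_n$ times the sum of the cubed cell lengths. In particular, $P(s)=0$.

*Case $s<t<r$.* At the peaks and at zero, $\delta_{n+1}(z)=z^2/(2r)$. So taxpayer $x$ chooses the peak nearest to $x/(1-t/r)$. The thresholds between peaks are $(1-t/r)(a_j+a_{j+1})/2$, which are affine in $t$. Hence $\bar R$ is affine on $[s,r]$. As $P(s)=P(r)=0$, it has the form (A.2).

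For $t\ge r$, the profile is constant by (A.3). This completes the induction.

Finally, extend $\delta_n$ to an even, 2-periodic function. The map $z\mapsto\operatorname{dist}(z,2\mathbb Z)$ preserves this function, fixes $[0,1]$, and is 1-Lipschitz. So the extension does not change the gains of taxpayers in $[0,1]$.

Let $\delta$ equal this extension on $[-2q,2q]$, for an integer $q$, and vanish elsewhere. It is Lipschitz. Taxpayers move by at most $\sqrt{2t\|\delta\|}$, so $M_\delta/(4q)\to\bar M$ as $q\to\infty$. Therefore $R_\delta/(4q)\to\bar R$. For the empty ladder, use long trapezoids of height one. ∎

### A.3 Localization

For $R\in\mathcal R$, we have $0\le tM'=R-M\le M/2$ and $0\le R'\le R/t$. On any fixed compact subset of $(0,\infty)$, both $M$ and $R$ are therefore bounded above and below by positive multiples of $M(1)$. They are also Lipschitz there, with constant $CM(1)$.

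The functions $A$, $B$, $h$ and $t$ are bounded and Lipschitz in $x$, uniformly in $\theta$. So the ratios $L_x(R)/H_x(R)$ are uniformly bounded and uniformly Lipschitz in $x$. The same then holds for $\lambda$.

**Lemma 3.** *Let $\delta$ be a tax cut supported in $K$, with $\|\delta\|\le\epsilon$ and $\epsilon$ sufficiently small. Put $\rho=\epsilon^{1/4}$ and $\delta_y=\delta\,\mathbb 1_{[y-\rho,y+\rho]}$. Then*

$$N(\delta)=\frac1{2\rho}\int L_y(R_{\delta_y})\,dy+O(\rho G(\delta)),\qquad G(\delta)=\frac1{2\rho}\int H_y(R_{\delta_y})\,dy+O(\rho G(\delta)).\tag{A.5}$$

*If $\delta$ is supported in $[y-\rho,y+\rho]$, then*

$$N(\delta)=L_y(R_\delta)+O(\rho G(\delta)),\qquad G(\delta)=H_y(R_\delta)+O(\rho G(\delta)).\tag{A.6}$$

*The constants do not depend on $\delta$, $y$, or the tie-breaking rule.*

*Proof.* All estimates are uniform in $\theta$, which we suppress. Put $m=M_\delta(1)$.

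*Step 1: A common bound.* For a best choice $z$, write $\Delta=z-x$ and $d=\delta(z)$. Since $0\le v\le Cd-c\Delta^2$, we have $\Delta^2\le C_0d$ for some $C_0\ge2\bar t$. The same bound holds in problem (1) for $t\le\bar t$. Hence nobody moves by more than $\zeta=\sqrt{C_0\epsilon}$.

Let $w=2u_{C_0}$, computed from $\delta$. Then

$$d\le2\Big(d-\frac{\Delta^2}{2C_0}\Big)\le w(x).$$

This remains true, with the same $w$, for choices under any $\delta_y\le\delta$. Lemma 2(i) gives $\int\big(w+(w')^2\big)\le Cm$. Also, $W\ge cd-C\Delta^2$ implies $v\ge c\,u_{c/(2C)}$, so $m=O(G(\delta))$. It is thus enough to obtain errors of order $\rho m$.

*Step 2: Expansion.* As a function of $x$, $v$ is a maximum of functions with uniformly bounded first and second derivatives. So it is Lipschitz, with $v''\ge-C$ as a measure. It vanishes near the ends of $Z$, and we extend it by zero. At every point of differentiability, $v'=W_x(d,z;x)$ for each best choice.

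Write $F(d,\Delta,x)=W(d,x+\Delta;x)$, so that $W_x=F_x-F_\Delta$. Since $F(d,0,x)=d$ and $F_\Delta(0,0,x)=0$, Taylor's theorem gives

$$F_\Delta=-\frac\Delta t+\frac{\eta d}t+\frac{\gamma\Delta^2}2+O(E),\qquad F_x=\frac{t_x\Delta^2}{2t^2}+O(E),$$

where $E=d^2+d|\Delta|+|\Delta|^3=O(\zeta w)$. Put $\psi=\Delta^2/(2t)$. Up to errors $O(\zeta w)$,

$$v=d-\psi,\qquad tv'=\Delta-\eta d-(t^2\gamma-t_x)\psi,\qquad T(z)-T(x)=T'\Delta+tT''\psi.$$

In particular, $v+(v')^2\le Cw$ and $\psi=t(v')^2/2+O(\zeta w)$. Eliminating $d$ and $\Delta$ yields

$$h\big[d-T(z)+T(x)\big]=h(1-T'\eta)v-T'th\,v'+\tfrac12Bt(v')^2+O(\zeta w).$$

Integrating the middle term by parts gives

$$N(\delta)=J(\delta)+O(\zeta m),\qquad J(\delta)=\iint\big[Av+\tfrac12Bt(v')^2\big]dx\,d\mu.\tag{A.7}$$

*Step 3: Freezing the coefficients.* Suppose that $\delta$ is supported in $[y-\rho,y+\rho]$, and let $u=u_{t(y,\theta)}$. Both $u$ and $v$ vanish for $|x-y|>2\rho$. For $|x-y|\le2\rho$ and $|\Delta|\le\zeta$, the two objectives differ by $O(\rho(d+\Delta^2))$. Evaluating at the best choice of each problem gives $|v-u|\le C\rho w$.

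Put $\phi=v+u$. Since $\phi''\ge-C$, we have $|d\phi'|\le d\phi'+2C\,dx$. Therefore

$$\Big|\int(v')^2-\int(u')^2\Big|=\Big|\int(v-u)\,d\phi'\Big|\le C\rho\Big(-\int w'\phi'+2C\int w\Big)=O(\rho m).$$

The last step uses Cauchy–Schwarz and $(\phi')^2\le Cw$. Replacing $A$, $Bt$ and $h$ by their values at $y$ costs a further $O(\rho m)$. Lemma 2(i) now gives

$$J(\delta)=L_y(R_\delta)+O(\rho m),\qquad G(\delta)=H_y(R_\delta)+O(\rho m).$$

Together with (A.7), this proves (A.6).

*Step 4: Averaging over windows.* For general $\delta$, let $j(x)$ and $j_y(x)$ be the integrands of $J(\delta)$ and $J(\delta_y)$. Both are $O(w(x))$. Since nobody moves by more than $\zeta$, we have $j_y=j$ almost everywhere on $|x-y|<\rho-\zeta$, and $j_y=0$ on $|x-y|>\rho+\zeta$. Hence

$$\frac1{2\rho}\int J(\delta_y)\,dy=J(\delta)+O(\zeta m/\rho),$$

and $\zeta/\rho=O(\rho)$. The same argument applies to $G$ and shows that $\frac1{2\rho}\int M_{\delta_y}(1)\,dy=O(m)$. Applying Step 3 to each $\delta_y$ proves (A.5). ∎

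### A.4 Proofs of Theorem 2 and Corollary 2

**Theorem 2(i).** By Lemma 1, we may assume that $\delta\ge0$. The cut $\delta_y$ vanishes unless $y$ is within $\rho$ of $K$. Theorem 1(i) and the Lipschitz property of $\lambda$ then give

$$L_y(R_{\delta_y})\ge(\lambda_K-C\rho)H_y(R_{\delta_y}).$$

Integrate over $y$ and apply (A.5).

**Theorem 2(ii).** By Theorem 1(ii) and (iii), some Lipschitz tax cut $\delta$ satisfies $L_x(R_\delta)<(\lambda(x)+\kappa)H_x(R_\delta)$. Put

$$\delta^a(z)=a^2\delta\big((z-x)/a\big).$$

Then $R_{\delta^a}=a^3R_\delta$. This cut has size $\epsilon=a^2\|\delta\|$ and Lipschitz constant $O(a)$. Its support lies within $O(a)$ of $x$, whereas $\rho$ is of order $\sqrt a$. So (A.6) applies for small $a$, and $N(\delta^a)/G(\delta^a)\to L_x(R_\delta)/H_x(R_\delta)$. ∎

**Corollary 2.** In this economy, $h\propto x^{-1-\alpha}$ and

$$W=d+(1-\tau)\Big[z-x-\frac{x}{1+1/e}\big((z/x)^{1+1/e}-1\big)\Big].$$

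Thus $t=ex/(1-\tau)$, $\eta=0$, and $t^2\gamma-t_x=-1/(1-\tau)$. By (2),

$$A=h\Big(1-\frac{\tau\alpha e}{1-\tau}\Big),\qquad B=\frac h{1-\tau}.$$

The cone $\mathcal R$ is invariant under rescaling of $t$, so we may use $e$ as the argument of $R$. Then

$$(1-\tau)L_x(R)/h=\mathbb E[R(e)]-\tau\,\mathbb E[(1+\alpha e)M(e)].$$

Hence $\lambda>0$ if $\tau<\tau^*$ and $\lambda<0$ if $\tau>\tau^*$. By Theorem 1, the infimum defining $\tau^*$ may be taken over all of $\mathcal R\setminus\{0\}$. The upper bound follows from $R\equiv1$, and the lower bound from $R\ge M$.

For the last claim, take $R(e)=\sqrt{\min(e,s)}\in\mathcal R$ with $s=\sqrt{e_1e_2}$. As $e_1\to0$, we have $R(e_1)/R(e_2)\to0$ and $M(e_2)/R(e_2)=1-s/(3e_2)\to1$. The ratio defining $\tau^*$ therefore tends to the lower bound. ∎

### A.5 Proof of Theorem 3

Put $q=2k+4$, $\kappa=1/(96q^3)$ and $a=10\kappa/(1-4\kappa)$. Let $Z=[0,1/4]$ and $T(z)=z/2$, and let $\mu$ give equal weight to two groups. With $\Delta=z-x$, set

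$$W_1=d-\frac{\Delta^2}2,\qquad W_2=d-\frac{\Delta^2}4+\frac{\Delta^3}{12},$$

$$h_1=(1-4\kappa)e^{ax},\qquad h_2=9e^{-x}-\frac{e^{ax}}{1+a}.$$

These preferences are convex and quasilinear, and Assumptions 1 and 2 hold. The groups have responsiveness $1$ and $2$. By (2), $A_1=(1+\kappa)e^{ax}$, $B_1=h_1$, $A_2=-e^{ax}$ and $B_2=0$. Hence

$$L_x(R)=\tfrac12e^{ax}\big[D+\kappa M(1)-4\kappa M'(1)\big],\qquad D=M(1)+M'(1)-M(2).$$

Part (i) holds because $\int A\,d\mu=\kappa e^{ax}/2>0$.

For part (iii), the ladder $S=\{2\}$ has $M(t)=1+t/2$ on $(0,2]$. It gives $D=0$ and $L_x=-\kappa e^{ax}/4<0$. Now apply Theorem 2(ii).

For part (ii), take a reform without losers and with at most $k$ brackets. For all but finitely many $y$, the cut $(\delta^+)_y$ consists of at most $q$ affine pieces on $\mathbb R$. Fix such a nonzero cut, with welfare profile $M$, and let $u=u_1$.

Restricting the choice in (1) to the closure of one piece gives a concave, continuously differentiable value function. Choices are monotone in $x$. So $u'$ is nonincreasing except for at most $q$ upward jumps. Each jump equals the distance between two best choices of one taxpayer. Let $\ell$ be the largest jump.

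Since $u'$ has compact support, its total upward and downward variations are equal, and each is at most $q\ell$. In particular, $|u'|\le q\ell$. Therefore

$$2M'(1)=-\int u\,du'\le q\ell\max u,\qquad M(1)\ge\frac{(\max u)^2}{q\ell}.$$

These inequalities imply $\ell^3\ge4M'(1)^2/(q^3M(1))$. Lemma 2(iii), applied through the tangent line at $t=1$, gives $D\ge\ell^3/48$. Writing $\xi=M'(1)/M(1)$, we obtain

$$D+\kappa M(1)-4\kappa M'(1)\ge M(1)\Big[\frac{\xi^2}{12q^3}-4\kappa\xi+\kappa\Big]\ge M(1)\big(\kappa-48q^3\kappa^2\big)=\frac\kappa2M(1).$$

Thus $L_y\ge c_1H_y$ on all these cuts, for a constant $c_1>0$. Lemma 1 and (A.5) yield $N(\delta)\ge(c_1-C\rho)G(\delta)$. For sufficiently small reforms, this rules out a Pareto improvement. ∎
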